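\documentclass[12pt]{extarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\AA{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\cY{\mathcal{Y}}
\def\cX{\mathcal{X}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}

\title{\bf Positive Geometries from\\ Moduli of Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

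\begin{abstract} \noindent
Sturmfels and Telen showed that the canonical forms of the real regions in the moduli
space of marked cubic surfaces span all logarithmic top forms. We settle the same question
for the remaining del Pezzo surfaces. The statement holds in degree two, even over the integers.
It fails in degree one, where the span has codimension exactly $358400$ and is
cut out by vanishing conditions at M\"obius--Kantor configurations. We also determine the
real combinatorial rank for eight points in linearly general position.
\end{abstract}

\section{Introduction} \label{sec1}

Blowing up $n \leq 8$ general points in the plane produces a del Pezzo surface of degree $9-n$.
If the points are real, then the ways of placing them fall into finitely many regions.
Positive geometry attaches a differential form to each region. This article asks whether these
forms account for all logarithmic top forms on the complex moduli space.

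We write $\cY(3,n)$ for the moduli space of marked del Pezzo surfaces of degree $9-n$.
Its points are configurations $p_1,\ldots,p_n$ in $\PP^2$, up to projective equivalence, with no three
on a line, no six on a conic, and no eight on a cubic that is singular at one of them.
Imposing only the first condition gives the larger space $\cX(3,n)$. After moving $p_1,\ldots,p_4$
to the standard frame, both are open in $X_n = (\PP^2)^{n-4}$. We set $Y_n = X_n \backslash \cY(3,n)$.

Our starting point is a theorem of Sturmfels and Telen \cite[Theorem 1.2]{ST} on cubic surfaces.
The $432$ regions of $\cY(3,6)_\R$ are positive geometries, and their canonical forms span the
$150$-dimensional space $\Omega^4_{\log}(\cY(3,6))$.
Two larger moduli spaces remain, with Weyl groups $W({\rm E}_7)$ and $W({\rm E}_8)$.
We treat both, and the answers differ.

\begin{thm} \label{thm:seven}
The moduli space $\cY(3,7)_\R$ has $60480$ connected components, each homeomorphic to $\R^6$.
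They give positive geometries for the positive arrangement $(X_7,Y_7)$.
Their canonical forms span the space $\Omega^6_{\log}(\cY(3,7))$, of dimension $18375$.
In fact, their classes generate the integral cohomology group $H^6(\cY(3,7),\Z)$.
\end{thm}

\begin{thm} \label{thm:eight}
The moduli space $\cY(3,8)_\R$ has $87091200$ connected components, each homeomorphic to $\R^8$.
They give positive geometries for the positive arrangement $(X_8,Y_8)$.
The space $\Omega^8_{\log}(\cY(3,8))$ has dimension $29837080$, and their canonical forms span
a proper subspace, of dimension $29478680$. A logarithmic form lies in that subspace if and only if
all its $W({\rm E}_8)$-translates are exact near the two M\"obius--Kantor configurations.
\end{thm}

The last sentence is made precise, also over $\Z$, in Theorem \ref{thm:MK}.
Canonical forms depend only on the open variety, so both theorems apply equally to any other
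compactification that is a positive arrangement.
We also find that the integral cohomology of $\cY(3,n)$ is torsion-free, and we compute
its Betti numbers. These appear in Table \ref{tab:betti}.

\begin{table}[h]
\centering \small
\begin{tabular}{c|l|r|r}
$n$ & Betti numbers of $\cY(3,n)$ & Regions & Span of their forms \\ \hline
$5$ & $1,\,5,\,6$ & $12$ & $6$ \\
$6$ & $1,\,15,\,81,\,185,\,150$ & $432$ & $150$ \\
$7$ & $1,\,35,\,490,\,3485,\,13174,\,24920,\,18375$ & $60480$ & $18375$ \\
$8$ & $1,\,84,\,2961,\,56784,\,642579,\,4354756,$ & $87091200$ & $29478680$ \\
    & $17112899,\,35442456,\,29837080$ & &
\end{tabular}
\caption{The last Betti number is the dimension of the space of logarithmic top forms.}
\label{tab:betti}
\end{table}

The closest earlier work is by Kuhrs and Lisitsyn \cite{KL}, on the spaces $\cX(3,n)$.
They show by a computer calculation that the canonical forms span for $n=7$.
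For $n=8$ they identify the M\"obius--Kantor configuration as an obstruction, and they prove
that the span has codimension at least $840$. They leave its exact dimension open.
Our method finds it.

\begin{thm} \label{thm:linear}
The canonical forms of the regions in $\cX(3,8)_\R$ span a space of dimension $1114800$.
It has codimension $1680$ in $\Omega^8_{\log}(\cX(3,8))$.
\end{thm}

Some of the numbers above have a history. The $60480$ regions go back to Sekiguchi \cite{Sek}.
Early, Geiger, Panizzut, Sturmfels and Yun \cite{EGPSY} studied them under the name
${\rm E}_7$ pezzotopes. Fukui and Sekiguchi \cite{FS} studied regions for $n=8$ by means of roots in ${\rm E}_8$.
The rational cohomology of $\cY(3,6)$ and $\cY(3,7)$ is due to Bergvall and Gounelas \cite{BG, Ber1},
and Bergvall \cite{Ber2} proved that the cohomology of $\cY(3,8)$ is minimally pure.
The companion result on a single cubic surface \cite[Theorem 1.1]{ST} was extended to
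arrangements of rational plane curves by Yoshinaga \cite{Yos}.

Our tool is deletion and restriction. This is classical for real hyperplane arrangements,
and \cite[Section 2]{Yos} explains how it shows that chambers generate the middle homology.
We apply it to the curved divisors in $\cY(3,n)$, adding one point at a time, as was
done for Euler characteristics in \cite[Section 4]{EGPSY}. No computer calculation is needed.
Throughout, positive geometry is meant in the sense of \cite{BD, ST}.
We do not verify the recursive axioms of \cite{ABL}, and we do not determine the face structure of the regions.

The sections proceed as follows. Section \ref{sec2} fixes terminology.
Section \ref{sec3} introduces peelable varieties, for which the span of the canonical forms
can be computed by counting. Section \ref{sec4} shows how to add a point.
Section \ref{sec5} studies Eckardt points and proves Theorems \ref{thm:seven} and \ref{thm:linear}.
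Section \ref{sec6} turns to the $56$ lines in degree two, and Section \ref{sec7} derives the numbers
in Theorem \ref{thm:eight}. Section \ref{sec8} identifies the missing forms.

\section{Guide and Glossary} \label{sec2}

\subsection*{Real Varieties}
Varieties and isomorphisms are defined over $\R$ unless stated otherwise, and intersections carry their reduced
structure. Components are taken over $\R$. Thus two conjugate points form one
component ${\rm Spec}\,\C$, called a {\em conjugate pair}.
For a smooth variety $V$, let $b(V)$ be the sum of the Betti numbers $b_k$ of $V_\C$, and let $r(V)$ be the number of
connected components of $V_\R$. The {\em defect} of $V$ is $b(V)-r(V)$.
We write $[V]$ for the class of $V$ in the Grothendieck ring of real varieties, and we set
$q = [\AA^1]$ and $\nu = [{\rm Spec}\,\C]$.

\subsection*{Del Pezzo Surfaces}
Our reference is \cite[Chapters 8 and 9]{Dol}. The blow-up $S$ of $p_1,\ldots,p_n$ is marked by the
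basis $h,e_1,\ldots,e_n$ of its Picard group. The Weyl group $W({\rm E}_n)$ acts on $\cY(3,n)$ by changing the marking.
The $(-1)$-curves are called {\em lines}. For $n \leq 7$ they are the exceptional curves $E_i$,
the joins $F_{ij}$, the conics through five points and, for $n=7$, the cubics $H_i$ that are singular at $p_i$.
We need the following incidences.
\begin{itemize}
\item For $n=4$ and $n=5$ there are $10$ and $16$ lines, with $15$ and $40$ intersecting pairs. No three lines meet pairwise.
\item For $n=6$ there are $27$ lines, $135$ intersecting pairs and $45$ triangles. No four lines meet pairwise.
The triangles form one $W({\rm E}_6)$-orbit. The stabilizer of a triangle has two orbits on the other triangles:
$12$ share a line with it, and $32$ do not.
\item For $n=7$ the $56$ lines form $28$ {\em dual pairs}, with $L+L' = -K_S$ and $L\cdot L' = 2$.
No third line meets $L \cap L'$. The lines that meet a given line once intersect like the $27$ lines.
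Hence there are $756$ pairs, $2520$ triples and $630$ quadruples of lines with pairwise intersection number one,
and no larger such sets. The group $W({\rm E}_7)$ is transitive on each of these four kinds of sets.
\end{itemize}

For $4 \leq n \leq 6$, blowing up $p \in S$ gives a del Pezzo surface if and only if $p$ is on no line.
For $n=7$, the anticanonical map is a double cover of $\PP^2$, with ramification curve $R \subset S$.
Here the blow-up at any $p$ is a {\em weak} del Pezzo surface, meaning that $-K$ is nef and big.
Its $(-2)$-curves are the strict transforms of the lines through $p$, with one exception: if $p$ is on $R$ and on no line, then
there is a unique $(-2)$-curve, of class $-K_S-2e_8$.

We abbreviate the root $h-e_i-e_j-e_k$ by $ijk$. A set $\Delta$ of roots in ${\rm E}_8$ is {\em admissible}
if $\alpha \cdot e_i \geq 0$ for all $\alpha \in \Delta$ and all $i$, and $\Delta$ contains no $ijk$ with $i,j,k \leq 4$.
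Let $\cY(\Delta) \subset X_8$ be the variety of configurations of eight distinct points whose blow-up is a weak del Pezzo
surface with $\Delta$ as its set of $(-2)$-curves.

\begin{lem} \label{lem:marking}
Let $\Delta$ be admissible. Every marked weak del Pezzo surface of degree one whose set of $(-2)$-curves is $\Delta$
comes from a point of $\cY(\Delta)$. If $w \in W({\rm E}_8)$ and $w\Delta$ is admissible, then
changing the marking is an isomorphism $\cY(\Delta) \simeq \cY(w \Delta)$.
\end{lem}

\begin{proof}
On a weak del Pezzo surface, a class $e$ with $e^2 = e \cdot K = -1$ is a $(-1)$-curve if it
meets all $(-2)$-curves nonnegatively \cite[Section 8.2]{Dol}. So $e_1,\ldots,e_8$ are disjoint
$(-1)$-curves. Contracting them gives eight distinct points in $\PP^2$, with no three of the first four collinear.
This contraction can be performed in families, so $w$ and $w^{-1}$ define inverse morphisms.
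\end{proof}

\subsection*{Positive Arrangements}
We follow \cite[Section 6]{ST}. A {\em positive arrangement} is a pair $(X,Y)$ of an irreducible projective variety and a divisor
with three properties. The complement $V = X \backslash Y$ is smooth. Both $X$ and every complex component of $Y$ are real and have a smooth real point.
Finally, the pair has genus zero in the sense of \cite{BD}. The closures of the orientable components of $V_\R$ are the {\em regions}, and
each region is a {\em positive geometry}.

For smooth $V$ of dimension $d$, we use the Borel--Moore homology groups
$$ H_\R(V) \,=\, H_d^{\rm BM}(V_\R,\Z) \qquad {\rm and} \qquad H(V) \,=\, H_d^{\rm BM}(V_\C,\Z) \,\simeq\, H^d(V_\C,\Z). $$
The first has a basis given by the regions. Classes in the image of the natural map $\rho: H_\R(V) \to H(V)$ are called {\em real}.
Suppose that $H^d(V_\C,\Q)$ has Hodge type $(d,d)$. Then every compactification has genus zero, and
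the canonical form map of Brown and Dupont \cite[Section 2]{BD} is an isomorphism $H(V) \otimes \C \to \Omega^d_{\log}(V)$.
Up to a constant factor, its inverse takes a form to its cohomology class.
The {\em combinatorial rank} ${\rm cr}(V)$ is then the rank of $H(V)$. The {\em real combinatorial rank} ${\rm cr}_\R(V)$
is the rank of $\rho$. It equals the dimension of the span of the canonical forms of the regions.

The boundary $Y_n$ is a union of determinantal hypersurfaces in $X_n$. Each of its components is the closure of a family
of one of three kinds: three given points are collinear, six lie on a smooth conic, or all eight lie on an irreducible cubic that is singular at a given one.
These families have real rational parametrizations, so each component has a smooth real point.
Hence $(X_n,Y_n)$ is a positive arrangement as soon as it has genus zero.

\section{Peeling} \label{sec3}

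The complement of a real hyperplane arrangement is obtained from affine space by removing one hyperplane at a time.
We keep this procedure but allow curved layers.

\begin{defn} \label{def:peel}
The {\em peelable} varieties are the smooth varieties that can be built, up to isomorphism, by the following three rules.
\begin{enumerate}
\item[(P0)] A real point is peelable, and so is a conjugate pair.
\item[(P1)] A Zariski locally trivial $\AA^1$-bundle over a peelable variety of defect zero is peelable.
\item[(P2)] If $V$ is peelable and $Z \subset V$ is a closed peelable subvariety of codimension one, then $V \backslash Z$ is peelable.
\end{enumerate}
\end{defn}

A {\em flag} on $V$ is a sequence $F = (V_d,\ldots,V_0)$ of irreducible complex varieties, where $V_d$ is a component of $V_\C$
and $V_{i-1}$ is a prime divisor on a smooth variety birational to $V_i$.
A class in $H_i^{\rm BM}$ of a dense open subset of $V_i$ has a boundary in $H^{\rm BM}_{i-1}$ of a dense open subset of $V_{i-1}$.
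Iterating this gives the {\em residue} $\partial_F : H(V) \to \Z$. It is unaffected by shrinking $V$.

Each peeling of $V$ determines a finite set $\cF(V)$ of flags. This set is empty for a real point and for the bundles in (P1).
For a conjugate pair it consists of the two complex points. In (P2) we take
$\cF(V \backslash Z) = \cF(V) \cup \{ (V,F) : F \in \cF(Z) \}$.
So $\cF(V)$ lists the branches of the construction that end at a non-real point.

\begin{thm} \label{thm:peel}
Let $V$ be peelable of dimension $d$.
\begin{enumerate}
\item[(a)] Each group $H^k(V_\C,\Z)$ is free, and it has Hodge type $(k,k)$.
\item[(b)] Each connected component of $V_\R$ is homeomorphic to $\R^d$.
\item[(c)] The number of flags in $\cF(V)$ is the defect of $V$, and their residues give an exact sequence
$\, H_\R(V) \stackrel{\rho}{\longrightarrow} H(V) \longrightarrow \Z^{\cF(V)} \longrightarrow 0$.
\end{enumerate}
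\end{thm}

\begin{proof}
We use induction on the construction. Rule (P0) is clear. In (P1), the real and complex fibers are
contractible and the real bundle is trivial over each cell. This gives (a) and (b), and the defect stays zero.
We also get $H(V) = 0$, because by (a) the base has no cohomology above its dimension. This gives (c).

Now consider (P2). The Gysin map $H^{k-2}(Z_\C)(-1) \to H^k(V_\C)$ goes from type $(k-1,k-1)$ to type $(k,k)$, so it vanishes
over $\Q$. This is the usual argument for minimal purity \cite{DL}. The target is torsion-free, so the map vanishes over $\Z$. We obtain exact sequences
\begin{equation} \label{eq:gysin}
0 \,\longrightarrow\, H^k(V_\C,\Z) \,\longrightarrow\, H^k((V \backslash Z)_\C,\Z) \,\longrightarrow\, H^{k-1}(Z_\C,\Z)(-1) \,\longrightarrow\, 0.
\end{equation}
They prove (a), and they show that $b(V \backslash Z) = b(V)+b(Z)$.

For (b), we cut $V_\R$ along the components of $Z_\R$, one after the other. Each cut removes a closed, locally flat copy
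of $\R^{d-1}$ from a copy of $\R^d$. For $d \neq 3$, a homeomorphism of $\R^d$ takes such a set to a hyperplane, by the Cantrell--Stallings theorem \cite{CKS}.
For $d=3$, the two sides are contractible by van Kampen and Mayer--Vietoris. They are semialgebraic, hence
interiors of compact contractible $3$-manifolds, and these are balls. In all cases, one cell becomes two cells.
This proves (b) and $r(V \backslash Z) = r(V)+r(Z)$. Therefore the defect is additive, as is the number of flags.

By (b) we have $H^{\rm BM}_{d-1}(V_\R,\Z) = 0$. Together with (\ref{eq:gysin}) for $k=d$, this gives the following commutative diagram with exact rows, where the vertical maps are $\rho$:
$$ \begin{matrix}
0 & \to & H_\R(V) & \to & H_\R(V \backslash Z) & \stackrel{\partial}{\to} & H_\R(Z) & \to & 0 \\
  &     & \downarrow &  & \downarrow & & \downarrow \\
0 & \to & H(V) & \to & H(V \backslash Z) & \stackrel{\partial}{\to} & H(Z) & \to & 0 .
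\end{matrix} $$
All residues in (c) vanish on real classes. Indeed, boundaries and restrictions of real classes are real, and a conjugate pair has no nonzero real class.
Conversely, suppose they all vanish on $c \in H(V \backslash Z)$. Then $\partial c$ is real, by (c) for $Z$.
After subtracting a real class we may assume $\partial c = 0$, so $c \in H(V)$. Now $c$ is real, by (c) for $V$.
Finally, the residues along the new flags $(V,F)$ vanish on $H(V)$. The residue map is therefore block triangular with surjective diagonal blocks, so it is surjective.
\end{proof}

Once we know that a variety is peelable, any stratification computes its invariants.

\begin{cor} \label{cor:count}
Let $V$ be peelable of dimension $d$, with $[V] = P(q) + m \nu$ for a polynomial $P$ and an integer $m$. Then
$\sum_k (-1)^k b_k \,q^{d-k} = P(q)+2m$, and
$$ r(V) = (-1)^d P(-1), \qquad {\rm cr}(V) = (-1)^d (P(0)+2m), \qquad {\rm cr}_\R(V) = (-1)^d P(0). $$
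The defect equals $(-1)^d \,2m$. If $m=0$ then the regions generate $H(V)$ over $\Z$.
\end{cor}

\begin{proof}
The Hodge--Deligne polynomial is additive and sends $\nu$ to $2$. With (a), this gives the Betti numbers.
The compactly supported Euler characteristic of the real points sends $q$ to $-1$ and $\nu$ to $0$. With (b), this gives $r(V)$.
The defect follows. By (c), it equals ${\rm cr}(V) - {\rm cr}_\R(V)$, and $\rho$ is surjective when it is zero.
\end{proof}

The next lemma removes many hypersurfaces at once. It needs no transversality.

\begin{lem} \label{lem:arr}
Let $Z_1,\ldots,Z_s$ be hypersurfaces in a smooth variety $U$. Set $Z_I = \bigcap_{i \in I} Z_i$ and $Z_\emptyset = U$.
Fix $I$, and suppose that $Z_{I'}$ is smooth with peelable components for all $I' \supseteq I$.
Then, for every $J$, all components of $Z_I \backslash \bigcup_{j \in J} Z_j$ are peelable.
\end{lem}

\begin{proof}
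We use induction on $|J|$, for all $I$ at once. Write $J = J' \cup \{j\}$, and let $C$ be a component of $Z_I \backslash \bigcup_{J'} Z_i$.
If $C \subseteq Z_j$ then $C$ disappears. Otherwise $C \cap Z_j$ is empty or has pure codimension one in $C$. It is a disjoint union of
components of $Z_{I \cup \{j\}} \backslash \bigcup_{J'} Z_i$. These are peelable by induction, as is $C$. We remove them using (P2).
\end{proof}

\begin{example} \label{ex:basic}
Complements of real hyperplane arrangements in $\AA^d$ are peelable of defect zero. This includes the split tori $\Gm^d$.
The same holds for a $\PP^1$-bundle over a peelable variety of defect zero, minus one or more disjoint sections.
The curve $\{x^2+1 \neq 0\}$ in $\AA^1$ is peelable with class $q-\nu$. It has ${\rm cr} = 2$ and ${\rm cr}_\R = 0$.
\end{example}

\section{Adding a Point} \label{sec4}

Let $4 \leq n \leq 7$, let $\cB$ be a locally closed subvariety of $\cX(3,n)$, and let $\cS \to \cB$ be the family of blow-ups.
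Fix a set $\cL$ of lines that contains all $E_i$ and $F_{ij}$. If it contains other lines, then we assume $\cB \subseteq \cY(3,n)$.
Each $L \in \cL$ sweeps out a divisor in $\cS$, also denoted $L$, which is a $\PP^1$-bundle over $\cB$. For $I \subseteq \cL$ we set
$$ D_I \,=\, \bigcap_{L \in I} L, \qquad \cS^\circ \,=\, \cS \,\backslash \bigcup_{L \in \cL} L, \qquad L^\circ \,=\, L \,\backslash \bigcup_{L' \neq L} L' . $$
If $L \cdot L' = 1$ then $D_{\{L,L'\}}$ is a section. For any $I$ containing such a pair, $D_I$ is isomorphic to the
locus in $\cB$ where the lines in $I$ are concurrent. Inclusion-exclusion gives
\begin{equation} \label{eq:incl}
[\cS^\circ] \,=\, \bigl(q^2+(n+1)q+1\bigr)[\cB] \,-\, |\cL|\,(q+1)[\cB] \,+\, \sum_{|I| \geq 2} (-1)^{|I|}\, [D_I].
\end{equation}

\begin{prop} \label{prop:add}
Suppose that $\cB$ is peelable of defect zero, and that $D_I$ is empty or peelable whenever $|I| \geq 2$.
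Then $\cS^\circ$ is peelable, and so is $L^\circ$ for each $L \in \cL$.
\end{prop}

\begin{proof}
Fix $L$, and let $J \subseteq \cL \backslash \{L\}$ contain some $L'$ with $L \cdot L' = 1$. We claim that
$L$ minus the lines in $J$ is peelable. The variety $L \backslash L'$ is an $\AA^1$-bundle over $\cB$.
Each further line $L'' \in J$ removes $D_{\{L,L''\}}$ minus the earlier lines. By Lemma \ref{lem:arr}, this set is empty or
a peelable hypersurface. This proves the claim, and with it the statement about $L^\circ$.

To peel $\cS^\circ$, we first remove all $E_i$ and all $F_{1j}$. What remains of each fiber is the plane minus $n-1$ lines through $p_1$.
Projection from $p_1$ makes the total space an $\AA^1$-bundle over a $\PP^1$-bundle minus $n-1$ disjoint sections. This is peelable by Example \ref{ex:basic}.
Every other line in $\cL$ meets some $E_i$ exactly once. By the claim, we can remove these lines one at a time using (P2).
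\end{proof}

If $\cB = \cX(3,n)$ and $\cL = \{E_i,F_{ij}\}$ then $\cS^\circ = \cX(3,n+1)$.
If $\cB = \cY(3,n)$, where $n \leq 6$, and $\cL$ consists of all lines, then $\cS^\circ = \cY(3,n+1)$.

\begin{example} \label{ex:six}
For $n=4,5$, every nonempty $D_I$ with $|I| \geq 2$ is a section. Starting from the point $\cY(3,4)$, we find that
$\cY(3,5) = \cM_{0,5}$, $\cY(3,6)$ and $\cX(3,6)$ are peelable. By (\ref{eq:incl}), their classes are $(q-2)(q-3)$ and
$$ [\cY(3,6)] = (q-2)(q-3)(q-5)^2, \qquad [\cX(3,6)] = (q-2)(q-3)(q^2-9q+21). $$
For $\cY(3,6)$, setting $q=-1$ and $q=0$ recovers the numbers $432$ and $150$ from \cite{ST}.
\end{example}

\section{Eckardt Points and Seven Points} \label{sec5}

For $n=6$, three lines can be concurrent. Let $\cE_1 \subset \cY(3,6)$ be the locus where $F_{12},F_{34},F_{56}$ meet in an Eckardt point.
Let $\cE_2 \subset \cE_1$ be the locus where $F_{12},F_{35},F_{46}$ are also concurrent, and let
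$\cE_3 \subset \cE_1$ be the locus where $F_{14},F_{25},F_{36}$ are also concurrent.
We write $\cE_1',\cE_2',\cE_3'$ for the analogous loci in $\cX(3,6)$.
The description of $\cE_1$ by the root system ${\rm D}_4$ in the next proof is familiar from Naruki's work \cite{Nar}.

\begin{lem} \label{lem:eckardt}
These six varieties are peelable, with classes
$$ \begin{matrix}
[\cE_1] = (q-3)^2(q-5), &\quad [\cE_2] = (q-3)(q-5), &\quad [\cE_3] = (q-2)(q-5)+2\nu, \smallskip \\
[\cE_1'] = (q-3)^2(q-4), &\quad [\cE_2'] = (q-3)(q-4), &\quad [\cE_3'] = (q-2)(q-4)+\nu. \,\,\,
\end{matrix} $$
\end{lem}

\begin{proof}
We place the Eckardt point at $(0:0:1)$. The six points are then the columns of
$$ \begin{bmatrix} 1 & 1 & 0 & 0 & -1 & -1 \\ 0 & 0 & 1 & 1 & -1 & -1 \\ a & 0 & b & 0 & t+c & t \end{bmatrix} $$
for a unique point $(a:b:c:t) \in \PP^3$. Up to sign, the maximal minors are $a,b,c$ and the eight sums of $t$ with a subset of $\{a,b,c\}$.
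The points lie on a conic when $2t+a+b+c = 0$. These $12$ linear forms are the positive roots of ${\rm D}_4$.
So $\cE_1$ is the complement of that reflection arrangement, and its class is read from the exponents $1,3,3,5$.
The last plane is not removed in $\cE'_1$. It meets the others in the seven lines $a,\,b,\,c,\,a \pm b \pm c$,
and it adds $(q-3)^2$ to the class.

The second concurrency is the equation $b+c=0$. On that plane the arrangement has type ${\rm B}_3$, with exponents $1,3,5$.
The conic condition is one of its nine lines. This line has four intersection points, so it adds $q-3$ to the class of $\cE_2'$.

The third concurrency is the quadric $(t+a+b)(t+c)+ab = 0$. Consider the matrix
$$ M \,=\, \begin{bmatrix} t+a+b & -a & -t-b \\ -b & -t-c & t+b+c \\ -t-a & t+a+c & -c \end{bmatrix}. $$
This is the general $3 \times 3$ matrix whose rows and columns sum to zero. Our quadric says that it has rank one.
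Hence $M_{ij} = u_i v_j$, where $u$ and $v$ lie on the projective line $\{u_1+u_2+u_3=0\}$.
Up to sign, the entries of $M$ are nine of the $12$ roots. They are nonzero precisely on $(\PP^1 \backslash \{3 \hbox{ points}\})^2$.
The other three roots are
$$ t \,=\, M_{33}-M_{22}, \qquad t+a+b+c \,=\, M_{11}-M_{33}, \qquad 2t+a+b+c \,=\, M_{11}-M_{22}. $$
The equation $M_{ii} = M_{jj}$ says that $v$ is obtained from $u$ by swapping $u_i$ and $u_j$.
Thus $\cE_3$ is the complement of three graphs, each of class $q-2$, and $\cE'_3$ is the complement of the first two.
Any two of the graphs meet in the same conjugate pair, where $u = (1:\zeta:\zeta^2)$ for a primitive cube root of unity $\zeta$.
Lemma \ref{lem:arr} and inclusion-exclusion finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
We apply Proposition \ref{prop:add} to the $27$ lines over $\cB = \cY(3,6)$. The nonempty $D_I$ with $|I| \geq 2$ are $135$ sections and $45$ copies of $\cE_1$.
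Hence $\cY(3,7)$ is peelable, and
\begin{equation} \label{eq:Y7}
\begin{aligned}
[\cY(3,7)] \,&=\, (q^2-20q+109)\,[\cY(3,6)] - 45\,[\cE_1] \\
&=\, q^6-35q^5+490q^4-3485q^3+13174q^2-24920q+18375.
\end{aligned}
\end{equation}
The value at $q=-1$ is $60480$. All claims follow from Theorem \ref{thm:peel} and Corollary \ref{cor:count}.
\end{proof}

Let $T_3 \subset \cY(3,7)$ and $T_3' \subset \cX(3,7)$ be the loci where $F_{12},F_{34},F_{56}$ are concurrent.

\begin{lem} \label{lem:T3}
The varieties $T_3$ and $T_3'$ are peelable. Their classes are
$$ \begin{aligned}
[T_3] \,&=\, (q^2-20q+108)\,[\cE_1] - 12\,[\cE_2] - 32\,[\cE_3] \\
&=\, q^5-31q^4+367q^3-2057q^2+5432q-5360-64\nu, \\
[T_3'] \,&=\, (q^2-14q+54)\,[\cE'_1] - 6\,[\cE'_2] - 8\,[\cE'_3].
\end{aligned} $$
\end{lem}

\begin{proof}
The variety $T_3$ equals $\cS^\circ$ for the $27$ lines over $\cB = \cE_1$, which has defect zero. The $45$ triangles contribute one copy of $\cE_1$,
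$12$ copies of $\cE_2$ and $32$ copies of $\cE_3$. Likewise, $T_3'$ equals $\cS^\circ$ for $\cL = \{E_i,F_{ij}\}$ over $\cE_1'$.
Here there are $21$ lines and $75$ intersecting pairs, and the triangles are the $15$ perfect matchings of six labels.
The stabilizer of one matching in $S_6$ has orbits of sizes $1,6,8$ on these. Now use Proposition \ref{prop:add} and (\ref{eq:incl}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We apply Proposition \ref{prop:add} twice with $\cL = \{E_i,F_{ij}\}$. Over $\cX(3,6)$, the triangles give $15$ copies of $\cE_1'$.
So $\cX(3,7)$ is peelable, and it has defect zero by the first formula below.
Over $\cX(3,7)$, there are $28$ lines and $147$ intersecting pairs, and the triangles give $105$ copies of $T_3'$. No four of these lines meet pairwise.
So $\cX(3,8)$ is peelable. The classes are
$$ \begin{aligned}
[\cX(3,7)] \,&=\, (q^2-14q+55)\,[\cX(3,6)] - 15\,[\cE_1'], \\
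[\cX(3,8)] \,&=\, (q^2-20q+120)\,[\cX(3,7)] - 105\,[T_3'].
\end{aligned} $$
At $q=0$, the classes of $\cX(3,7)$ and $T_3'$ become $7470$ and $-2080-8\nu$. Hence that of $\cX(3,8)$ becomes $1114800+840\nu$.
By Corollary \ref{cor:count}, we have ${\rm cr}_\R = 1114800$ and ${\rm cr} = 1116480$.
\end{proof}

The combinatorial ranks $7470$ and $1116480$ agree with those found in \cite{KL} from Glynn's point counts \cite{Gly}.

\section{The 56 Lines and the Ramification Curve} \label{sec6}

From now on $\cS$ is the family over $\cB = \cY(3,7)$, and $\cL$ consists of all $56$ lines.
Three varieties remain to be peeled. The first is $B = D_{\{L,L'\}}$ for a dual pair. The second is $T_4 = D_I$ for a quadruple of pairwise intersecting lines.
The third is the part $R^\circ \subset \cS^\circ$ of the ramification divisor that lies on no line.
The link between $B$ and a torus of type ${\rm E}_6$ is due to Looijenga \cite{Loo}. We derive it in coordinates, because we need the real structure.

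\begin{lem} \label{lem:B}
The variety $B$ is peelable, with class
$$ [B] \,=\, q^6-41q^5+670q^4-5545q^3+24334q^2-53414q+45595+320\nu. $$
\end{lem}

\begin{proof}
Take $L = F_{67}$, and let $L'$ be the conic through $p_1,\ldots,p_5$. A point of $B$ is a configuration together with a point $p \in L \cap L'$.
There are unique coordinates in which the conic is $(t:t^2:1)$, with $p,p_1,p_2$ at $t = \infty,0,1$. The line $L$ contains $p$ but not $p_1$. Hence
\begin{equation} \label{eq:Bpoints}
p_i = (t_i:t_i^2:1) \quad \hbox{for } i \leq 5, \qquad\quad p_j = (1:s_j:-\epsilon) \quad \hbox{for } j=6,7,
\end{equation}
where $t_1=0$ and $t_2=1$. Put $t \oplus t' = t+t'+\epsilon t t'$. General position first requires $1+\epsilon t_i \neq 0$ and $1+\epsilon s_j \neq 0$.
These say that no point lies on both curves. The remaining conditions, for distinct indices $i,k,l,m \leq 5$, are
\begin{equation} \label{eq:36}
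t_i \neq t_k, \qquad s_6 \neq s_7, \qquad s_j \neq t_i \oplus t_k, \qquad s_6 \oplus s_7 \neq t_i \oplus t_k \oplus t_l \oplus t_m .
\end{equation}
The last two exclude lines and conics. They follow by restricting a linear or quadratic form to $L$ and $L'$ and applying Vieta's formulas.

The lattice $\Lambda = \{L,L'\}^\perp$ has type ${\rm E}_6$, with basis $e_i-e_1$ for $2 \leq i \leq 5$ and $h-2e_1-e_j$ for $j=6,7$.
We define a point $\phi$ in the split torus $T = {\rm Hom}(\Lambda,\Gm)$ by
\begin{equation} \label{eq:phi}
\phi(e_i-e_1) = 1+\epsilon t_i, \qquad \phi(h-2e_1-e_j) = 1+\epsilon s_j .
\end{equation}
The $10+1+20+5$ conditions in (\ref{eq:36}) say that $(\phi(\alpha)-1)/\epsilon \neq 0$ for the $36$ positive roots $\alpha$.
Let $\widetilde T$ be the blow-up of $T$ at $1$, and let $\widetilde M_\alpha$ be the strict transform of $M_\alpha = \{\phi(\alpha)=1\}$.
By (\ref{eq:phi}), our six parameters are coordinates on the chart $U = \widetilde T \backslash \widetilde M_{\alpha_0}$, where $\alpha_0 = e_2-e_1$.
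We conclude that $B = \widetilde T \backslash \bigcup_\alpha \widetilde M_\alpha$.

A {\em layer} is a complex component of an intersection of the $M_\alpha$. By the Borel--de Siebenthal classification,
the quotient of $\Lambda$ by a sublattice spanned by roots has torsion of order at most two, except for the $40$ subsystems of type $3{\rm A}_2$.
So every layer is real and isomorphic to some $\Gm^k$, except for $40$ conjugate pairs of points of order three.
An intersection of the $\widetilde M_\alpha$ is a disjoint union of strict transforms $\widetilde C$ of layers $C \neq \{1\}$.
To apply Lemma \ref{lem:arr} on $U$, we must peel $\widetilde C \backslash \widetilde M_{\alpha_0}$ for each real layer $C \not\subseteq M_{\alpha_0}$, including $C=T$.

If $1 \notin C$, then we remove from $C \simeq \Gm^k$ some disjoint layers of codimension one, and (P2) applies.
If $1 \in C$, then we choose coordinates $x_1,\ldots,x_k$ on $C$ in which $\alpha_0$ is a power of $x_1$. Removing the strict transform of $\{x_1=1\}$ from $\widetilde C$ leaves
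$$ \bigl\{ (\epsilon,y_2,\ldots,y_k) \in \AA^k \,:\, 1+\epsilon \neq 0, \,\, 1+\epsilon y_2 \neq 0, \,\ldots,\, 1+\epsilon y_k \neq 0 \bigr\}. $$
Any intersection of these $k$ hypersurfaces is $\AA^j$ or $\Gm \times \AA^j$. So this variety is peelable of defect zero, by Lemma \ref{lem:arr}.
The other components of $C \cap M_{\alpha_0}$ are disjoint layers that avoid $1$, and we remove them by (P2). Thus $B$ is peelable.

We compute $[T \backslash \bigcup M_\alpha]$ by M\"obius inversion over the layers. Each conjugate pair has M\"obius value $2^3$, so the class is
$\chi(q-1)+320\nu$, where the polynomial $\chi$ collects the real layers. If $m$ is even and prime to $3$, then $\chi(m)$ counts the homomorphisms $\Lambda \to \Z/m\Z$ that
kill no root. This count is known \cite{KTT} to be
$$ \chi(m) \,=\, (m-2)(m-4)(m-8)(m-10)(m^2-12m+26). $$
The exceptional divisor contributes the complement of the ${\rm E}_6$ arrangement in $\PP^5$, of class $(q-4)(q-5)(q-7)(q-8)(q-11)$. The sum is our formula.
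\end{proof}

\begin{lem} \label{lem:T4}
The variety $T_4$ is peelable, with class $[T_4] = (q-3)(q-5)(q-7)(q-8)$.
\end{lem}

\begin{proof}
Take the lines $F_{12},F_{34},F_{56},H_7$. Their common point $p_8$ is on no further line, and blowing it up creates four $(-2)$-curves. Hence $T_4 = \cY(\Delta)$ for
$\Delta = \{128,\,348,\,568,\,H_7-e_8\}$. Sets of four orthogonal roots in ${\rm E}_8$ form two orbits, according to whether their sum is divisible by two.
The sum is divisible by two for $\Delta$, and also for $\Delta' = \{125,\,345,\,146,\,236\}$. By Lemma \ref{lem:marking}, we have $T_4 \simeq \cY(\Delta')$.

In $\cY(\Delta')$, the points $p_1,\ldots,p_6$ are the vertices of four lines $\ell_1,\ldots,\ell_4$ in general position.
The points $p_7 \neq p_8$ lie on no $\ell_i$. Any further $(-2)$-curve would meet each root in $\Delta'$ nonnegatively.
Going through the list of roots, we see that exactly the following must be avoided:
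\begin{enumerate}
\item[(i)] a vertex on the line $p_7p_8$;
\item[(ii)] $p_7$ or $p_8$ on one of the three diagonals;
\item[(iii)] a conic through $p_7$, $p_8$ and the four vertices that remain after omitting two opposite ones;
\item[(iv)] a cubic through all eight points that is singular at $p_7$ or $p_8$.
\end{enumerate}
When these are avoided, no four points are collinear and no seven lie on a conic, so the blow-up is indeed a weak del Pezzo surface.

By (i), a unique smooth conic is tangent to $\ell_1,\ldots,\ell_4$ and the line $p_7p_8$.
We use it to identify $\PP^2$ with the space of binary quadrics, or unordered pairs of points in $\PP^1$. A tangent line consists of all pairs that contain a given point.
Let $r_1,\ldots,r_4,x_0$ be the points for our five tangents. The vertices are the pairs $\{r_i,r_j\}$, while $p_7 = \{x_0,x_1\}$ and $p_8 = \{x_0,x_2\}$.
Here $x_0,x_1,x_2 \notin \{r_1,\ldots,r_4\}$ and $x_1 \neq x_2$.

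Let $\Gamma \simeq (\Z/2\Z)^2$ be the group of M\"obius transformations that induce the double transpositions of $r_1,\ldots,r_4$.
The orbits of an involution $\gamma \in \Gamma$ form a pencil of binary quadrics, and this pencil is a diagonal.
So (ii) means $x_1 = \gamma x_0$ or $x_2 = \gamma x_0$. The conics through the four vertices in (iii) form a pencil, spanned by, say, $\ell_1\ell_2$ and $\ell_3\ell_4$.
On the line $p_7p_8$ it cuts out the pencil spanned by $\{r_1,r_2\}$ and $\{r_3,r_4\}$. So (iii) means $x_2 = \gamma x_1$.

For (iv), choose an affine coordinate $x$ in which all seven points are finite, and set $f = \prod_i (x-r_i)$.
A binary quadric $Q$ has coordinates $z_i = Q(r_i)/f'(r_i)$, which sum to zero. The cubics through the six vertices are $\sum c_i/z_i = 0$.
The one singular at $p_7$ has $c_i = z_i(p_7)^2$. By the residue theorem, its value at $p_8$ is
$$ \sum_{i=1}^4 \frac{(r_i-x_0)(r_i-x_1)^2}{(r_i-x_2)\,f'(r_i)} \,\,=\,\, -\,\frac{(x_2-x_0)(x_2-x_1)^2}{f(x_2)} . $$
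So (iv) means $x_2=x_0$ or $x_1=x_0$. In summary, $T_4$ is the open subset of the third fiber power of $\cM_{0,5} \to \cM_{0,4}$ on which
$x_0,x_1,x_2$ lie in distinct $\Gamma$-orbits.

We apply Lemma \ref{lem:arr} to the $12$ hypersurfaces $x_j = \gamma x_i$. A set of such equations expresses some $x_j$ in terms of the others.
It may also force one of the remaining points to be fixed by a subgroup of $\Gamma$. No point is fixed by all of $\Gamma$.
For $r = (0,\infty,1,\lambda)$ and $\gamma(x) = \lambda/x$, the fixed points form the curve $C = \{x^2 = \lambda\} \simeq \PP^1 \backslash \{0,\infty,\pm 1\}$. The other two involutions give isomorphic curves.
Hence each nonempty intersection is a fiber power of $\cM_{0,5}$, or $C$, or $C \times_{\cM_{0,4}} \cM_{0,5}$. These are peelable by Example \ref{ex:basic}.

Finally, set $A = [\cM_{0,5}] = (q-2)(q-3)$. Orbits have four elements, or two elements along the three fixed curves.
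So the pairs in a common orbit have class $4A-6(q-3)$, and the triples have class $16A-36(q-3)$. Therefore
$$ [T_4] \,=\, (q-3)^2A \,-\, 3(q-3)\bigl(4A-6(q-3)\bigr) \,+\, 2\bigl(16A-36(q-3)\bigr). $$
This factors as claimed.
\end{proof}

The divisor $R^\circ$ is a family of punctured curves of genus three, so it does not look peelable.
The Weyl group $W({\rm E}_8)$ turns it into a family of punctured lines.

\begin{lem} \label{lem:R}
The varieties $\cS^\circ$ and $R^\circ$ are peelable, with classes
$$ \begin{aligned}
[\cS^\circ] \,&=\, (q^2-48q+701)\,[\cY(3,7)] + 28\,[B] - 2520\,[T_3] + 630\,[T_4], \\
[R^\circ] \,&=\, (q-26)\,[\cY(3,7)] - [B] + 135\,[T_3] - 45\,[T_4].
\end{aligned} $$
\end{lem}

\begin{proof}
The base $\cY(3,7)$ has defect zero by (\ref{eq:Y7}). The nonempty $D_I$ with $|I| \geq 2$ are $756$ sections, $28$ copies of $B$, $2520$ copies of $T_3$ and $630$ copies of $T_4$.
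By Lemmas \ref{lem:T3}, \ref{lem:B}, \ref{lem:T4} and Proposition \ref{prop:add}, both $\cS^\circ$ and $F_{12}^\circ$ are peelable.
The first class comes from (\ref{eq:incl}).

The description of $(-2)$-curves in Section \ref{sec2} shows that
$$ F_{12}^\circ \,=\, \cY(\{128\}) \qquad {\rm and} \qquad R^\circ \,=\, \cY(\{3h-e_1-\cdots-e_7-2e_8\}). $$
All roots of ${\rm E}_8$ are conjugate, so $R^\circ \simeq F_{12}^\circ$ by Lemma \ref{lem:marking}.
The line $F_{12}$ belongs to one dual pair, $27$ other pairs, $135$ triples and $45$ quadruples. Inclusion-exclusion on $F_{12}$ gives the second class.
\end{proof}

\section{Eight Points} \label{sec7}

We can now assemble the moduli space in degree one.

\begin{thm} \label{thm:Y8}
The moduli space $\cY(3,8)$ is peelable, with class $P(q) + 179200\,\nu$, where
$$ \begin{aligned}
P(q) \,=\,\, & q^8-84q^7+2961q^6-56784q^5+642579q^4-4354756q^3 \\ &+17112899q^2-35442456q+29478680 .
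\end{aligned} $$
\end{thm}

\begin{proof}
We have $\cY(3,8) = \cS^\circ \backslash R^\circ$. This is peelable by Lemma \ref{lem:R} and (P2). Its class is
$$ (q^2-49q+727)\,[\cY(3,7)] + 29\,[B] - 2655\,[T_3] + 675\,[T_4]. $$
We substitute (\ref{eq:Y7}) and the classes from Lemmas \ref{lem:T3}, \ref{lem:B} and \ref{lem:T4}.
\end{proof}

Theorem \ref{thm:peel} and Corollary \ref{cor:count} now give the last row of Table \ref{tab:betti}, and all of Theorem \ref{thm:eight} except its final sentence.
The number of regions is $P(-1) = 87091200 = |W({\rm E}_8)|/8$. The two ranks are ${\rm cr}_\R = P(0) = 29478680$ and ${\rm cr} = P(0)+358400 = 29837080$.

\begin{rmk}
Here are two independent checks on the arithmetic. First, let $\nu$ be the number of primitive cube roots of unity in $\mathbb{F}_q$.
Then $P(q)+179200\,\nu$ vanishes for $q = 5,7,11,13,17$. These fields indeed admit no eight points in general position \cite{BFL}.

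Second, the space called $Y(3,8)$ in \cite{EGPSY} omits the condition on singular cubics. It is the variety $\cS^\circ$ for the $49$ lines other than $H_1,\ldots,H_7$.
So it is peelable too, with class
$$ (q^2-41q+519)\,[\cY(3,7)] + 21\,[B] - 1575\,[T_3] + 315\,[T_4]. $$
At $q=1$ and $\nu=2$ this equals $4884480$. That is the Euler characteristic found by Bergvall, as reported in \cite[Section 4]{EGPSY}.
\end{rmk}

\section{The Missing Forms} \label{sec8}

The M\"obius--Kantor configuration consists of eight points with the collinear triples
$$ \Delta_{\rm MK} \,=\, \{128,\,348,\,568,\,147,\,257,\,367,\,135,\,246\}. $$
It has exactly two realizations $\mu,\overline{\mu} \in X_8$, and they are complex conjugates.
We met them in the proof of Lemma \ref{lem:eckardt}. At the conjugate pair there, the equations $t=0$ and $t+a+b+c=0$ give
the triples $246$ and $135$, and $p_7,p_8$ are the two points of concurrency.
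As a set of roots, $\Delta_{\rm MK}$ is admissible, and it is a basis of type $4{\rm A}_2$.

The next result completes the proof of Theorem \ref{thm:eight}. Fix any Euclidean open neighborhood $N$ of $\{\mu,\overline{\mu}\}$ in the complex manifold $X_8$ that contains no real point.

\begin{thm} \label{thm:MK}
A class $c \in H^8(\cY(3,8),\Z)$ is an integer combination of regions if and only if $w^*c$ restricts to zero on $N \cap \cY(3,8)$ for all $w \in W({\rm E}_8)$.
A logarithmic $8$-form $\omega$ is a linear combination of canonical forms of regions if and only if each $w^*\omega$ is exact on $N \cap \cY(3,8)$.
Both statements also hold for $\cX(3,8)$, with $S_8$ in place of $W({\rm E}_8)$.
\end{thm}

We first note that residues are local. Let $F$ be a flag on $V$, and let $f$ be a rational map from $V$ to a projective variety.
Such a map is defined at the generic point of any prime divisor on a smooth model. So it restricts successively to all members of $F$, and it ends at a point $f(F)$.

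\begin{lem} \label{lem:local}
Let $U \subseteq V$ be a dense open subset on which $f$ is regular, and let $N'$ be a neighborhood of $f(F)$.
There is a $d$-cycle $\tau$ in $U_\C \cap f^{-1}(N')$ such that $\partial_F(c) = \langle c,\tau \rangle$ for all $c \in H^d(U_\C,\Z)$.
\end{lem}

\begin{proof}
This is clear for $d=0$. For $d>0$, choose a smooth model $V'$ that contains $V_{d-1}$ as a divisor.
Shrink it so that $V_{d-1}$ is smooth, $f$ is regular on $V'$, and $V' \backslash V_{d-1} \subseteq U$.
By induction, the residue along the rest of the flag is given by a cycle $\tau'$ in $V_{d-1} \cap f^{-1}(N')$.
The boundary map is dual to Leray's tube map. Hence we can take for $\tau$ a thin tube over $\tau'$, suitably oriented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MK}]
The Weyl group acts by real automorphisms, so it preserves real classes. These restrict to zero on $N \cap \cY(3,8)$, because $N$ has no real point.
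For the converse, let $F \in \cF(\cY(3,8))$. We claim that some $w \in W({\rm E}_8)$, viewed as a map $\cY(3,8) \to X_8$, satisfies $w(F) \in \{\mu,\overline{\mu}\}$.
Given this, the hypothesis on $c$ and Lemma \ref{lem:local} imply $\partial_F(c)=0$ for all such $F$. Then $c$ is real, by Theorem \ref{thm:peel} (c).
The same argument with complex coefficients gives the statement for forms.

To prove the claim, write $F = (V_8,\ldots,V_0)$. We attach a marked surface $S_i$ to the generic point of each $V_i$, starting with the universal surface $S_8$.
We do this so that $S_i$ specializes to $S_{i-1}$ in a smooth family along the divisor $V_{i-1}$.

By our construction, $F$ first descends through subvarieties $D_I$ of $\cS$, possibly by way of the isomorphism $R^\circ \simeq F_{12}^\circ$.
It then continues with a flag in $\cF(B)$ or $\cF(T_3)$, since $\cY(3,7)$ and $T_4$ have defect zero.
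On $\cS$ we use the family of blow-ups of the fibers at a variable point. The isomorphisms that we used along the way only change the marking, so they preserve these surfaces.
There are two cases.

A flag in $\cF(T_3)$ passes through a line, a pair of lines and a triangle in the family of cubic surfaces over $\cE_1$.
Up to a change of marking it then reaches $\cE_3$, then one of the three graphs, and finally a point of the conjugate pair.
Here we blow up the cubic surface at the variable point $p_7$ and at the Eckardt point $p_8$.
In the last two steps this family extends as the blow-up of eight distinct points in $\PP^2$. We saw above that it ends at $\mu$ or $\overline{\mu}$.

A flag in $\cF(B)$ is a chain of layers in the torus $T$, ending at a point $\phi$ of order three.
Over all of $T$, we set $\epsilon=1$, drop the normalization $t_2=1$, and define seven points by (\ref{eq:Bpoints}) and (\ref{eq:phi}).
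We blow these up successively on the strict transforms of $L'$ and $L$, and then we blow up $p$. This smooth family extends the one on $B$.
The curves $L$, $L'$ and the last exceptional curve form an anticanonical cycle with self-intersections $-2,-2,-1$. So each fiber is a weak del Pezzo surface.
Its other $(-2)$-curves are disjoint from the cycle. They form a basis of the root system $\{\alpha \in \Lambda : \phi(\alpha)=1\}$, because $\phi$ is the period point of the pair \cite{Loo81}.
Hence $S_0$ has type ${\rm A}_2+3{\rm A}_2$. All bases of type $4{\rm A}_2$ in ${\rm E}_8$ are conjugate to $\Delta_{\rm MK}$.
By Lemma \ref{lem:marking}, the surface $S_0$ is the blow-up of $\mu$ or $\overline{\mu}$.

In both cases, let $w$ be the change of marking that exhibits $S_0$ as this blow-up. Its eight exceptional curves deform to $S_1$, then to $S_2$, and so on up to $S_8$.
Contracting them in each family gives a chain of configurations in $X_8$, each specializing to the next. The chain starts at the image of the generic point under $w$,
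and it ends at $\mu$ or $\overline{\mu}$. This proves the claim.

For $\cX(3,8)$, every flag passes through $T_3'$ and $\cE_3'$. Only the first case occurs, and all changes of marking are permutations of the points.
\end{proof}

\begin{rmk}
The two codimensions factor as Theorem \ref{thm:MK} suggests. There are $840$ labelings of the M\"obius--Kantor configuration, each with two realizations, and $1680 = 2 \cdot 840$.
The root system ${\rm E}_8$ has $11200$ subsystems of type $4{\rm A}_2$, and the complement of that reflection arrangement has top Betti number $2^4$.
We have $358400 = 2 \cdot 11200 \cdot 2^4$.
\end{rmk}

The real combinatorial rank is now known for every moduli space $\cY(3,n)$ of del Pezzo surfaces.
Among the spaces $\cX(3,n)$, which have genus zero only for $n \leq 9$ by \cite{KL}, we leave the case $n=9$ open.

\end{document}
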